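\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.5in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\req}{\overset{R}{\sim}}

\title{Ramsey non-equivalence from nested shift graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Two graphs $G$ and $H$ are \emph{Ramsey equivalent} if the graphs that force a monochromatic $G$ under every $2$-edge-coloring are exactly those that force a monochromatic $H$.
Axenovich, Rollin and Ueckerdt
[{\em J. Graph Theory} \textbf{86} (2017), 159--192]
showed that this cannot happen when $\chi(G)<\chi(H)$ and $G$ is clique-splittable.
Savery
[{\em J. Graph Theory} \textbf{99} (2022), 152--161]
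removed the splittability assumption.
Both proofs combine hypergraphs of large girth and small independence number with a focusing argument.
This note gives a short proof of the general statement that needs neither.
The distinguishing graph is defined explicitly by two rules, and the only result used without proof is Ramsey's theorem.
\end{abstract}

\section{Introduction}

For graphs $\Gamma$ and $G$ we write $\Gamma\to G$, and call $\Gamma$ a \emph{Ramsey graph of $G$}, if each red/blue coloring of $E(\Gamma)$ produces a monochromatic copy of $G$.
Following Szab\'o, Zumstein and Z\"urcher~\cite{SZZ}, we call $G$ and $H$ \emph{Ramsey equivalent}, in symbols $G\req H$, if the statements $\Gamma\to G$ and $\Gamma\to H$ hold for the same graphs $\Gamma$.
A graph $\Gamma$ for which exactly one of them holds \emph{distinguishes} $G$ and $H$.
Much of the work on this notion is driven by a question of Fox \textit{et al.}

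\begin{question}[\cite{Fox}]\label{que:main}
Must two connected Ramsey equivalent graphs be isomorphic?
\end{question}

A natural step is to show that Ramsey equivalent graphs agree in basic parameters, such as the chromatic number $\chi$.
A graph $G$ is \emph{clique-splittable} if $V(G)$ is the union of two sets neither of which contains a maximum clique of $G$.
The main theorem of Axenovich, Rollin and Ueckerdt reads as follows.

\begin{theorem}[\cite{ARU}]\label{thm:ARU}
Let $G$ be a clique-splittable graph. Then $G\not\req H$ for every graph $H$ with $\chi(H)>\chi(G)$.
\end{theorem}

Savery proved that no assumption on $G$ is needed.

\begin{theorem}[\cite{Savery}]\label{thm:main}
For any graphs $G$ and $H$ with $\chi(G)<\chi(H)$, some graph $\Gamma$ satisfies $\Gamma\to G$ and $\Gamma\not\to H$.
\end{theorem}

We give a new proof of Theorem~\ref{thm:main}, and hence of Theorem~\ref{thm:ARU}.
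For $k=\chi(G)$ we define a graph on sets of integers whose edges come in $2k-2$ types, such that \emph{any $k-1$ types together contain $G$ but not $H$}.
Coloring half of the types red and the other half blue therefore avoids $H$.
On the other hand, Ramsey's theorem reduces an arbitrary coloring to one that is constant on each type, and then $k-1$ types share a color.

In Section~\ref{sec:overview} we review the earlier proofs and say what is borrowed from them.
Section~\ref{sec:lemmas} contains the construction and its two properties, and Section~\ref{sec:proof} deduces the theorem.
Section~\ref{sec:conclusions} has some closing comments.
All graphs are simple and, except for the auxiliary graphs $\Gamma_s$ and $\Gamma_s^I$ below, finite.
Copies need not be induced, and $[n]=\{1,\ldots,n\}$.

\section{Overview and Observations}\label{sec:overview}

Question~\ref{que:main} has a positive answer when both graphs are $3$-connected~\cite{CLR} and when both are trees~\cite{Attwa}.
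Ramsey equivalent graphs have the same clique number, since every graph has a Ramsey graph with no larger clique~\cite{Folkman,NR}.

The proof of Theorem~\ref{thm:ARU} in~\cite{ARU} uses this last result, the Erd\H{o}s--Hajnal hypergraphs of large girth and small independence number~\cite{EH66}, and the Focusing Lemma of~\cite{Fox}.
The simplest proof we are aware of, and the closest to ours, is that of Savery~\cite{Savery}.
It has $2k-3$ rounds.
In each round the current graph is placed into all hyperedges of an Erd\H{o}s--Hajnal hypergraph, and the result is joined completely to a new independent set.
The Focusing Lemma and the bound on the independence number show that each round adds a part to a red or to a blue complete multipartite graph.
An analysis of short cycles shows that the graph has an edge-coloring in which all small monochromatic subgraphs are $k$-colorable.
Theorem~\ref{thm:main} also follows from the much deeper girth Ramsey theorem of Reiher and R\"odl~\cite{RR}, which yields Ramsey graphs of $G$ all of whose small subgraphs are $k$-colorable.

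From Savery we take the plan of gaining one part per round and finishing with the pigeonhole principle.
The idea of excluding $H$ by making small monochromatic subgraphs $k$-colorable appears in both~\cite{ARU} and~\cite{Savery}.
Our first graph $\Gamma_1$ is the shift graph of Erd\H{o}s and Hajnal~\cite{EH68}, and for this graph Lemma~\ref{lem:color} is the familiar fact that it has no short odd cycles.
Defining edges by order types and then applying Ramsey's theorem is a classical method, see~\cite{NRtypes} and, for type graphs in general,~\cite{AKRR}.
Adding colors modulo $k$ is the usual way to color Cartesian products~\cite{Sabidussi}.
Our contribution is the nesting of shift graphs and the proof of Lemma~\ref{lem:color}.
Together they replace the hypergraphs and the probabilistic argument behind them, the density parameters, the focusing and the analysis of cycles.

\section{Preliminary Lemmas}\label{sec:lemmas}

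We use Ramsey's theorem in the following form, which is the usual statement applied once for each $r_i$.

\begin{lemma}[Ramsey~\cite{Ramsey}]\label{lem:ramsey}
For all positive integers $q,t,r_1,\ldots,r_s$ there is an $N$ with the following property.
If, for each $i\in[s]$, the $r_i$-subsets of $[N]$ are colored with $q$ colors, then there is a $t$-set $X\subseteq[N]$ such that, for each $i$, all $r_i$-subsets of $X$ have the same color.
\end{lemma}

For finite nonempty sets $a,b\subseteq\ZZ$ we write $a<b$ if $\max a<\min b$.
In this case, and only then, we write $ab$ for $a\cup b$.

Fix an integer $d\geq2$.
For $s\geq0$ we define a graph $\Gamma_s$ whose vertices are the $d^s$-subsets of $\ZZ$ and whose edges have \emph{types} in $[s]$.
The graph $\Gamma_0$ has no edges.
For $s\geq1$, each vertex of $\Gamma_s$ can be written uniquely as $a_1a_2\cdots a_d$ with vertices $a_1<\cdots<a_d$ of $\Gamma_{s-1}$, which we call its \emph{blocks}.
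With $a,b$ ranging over single blocks and $p$ over strings of $d-1$ blocks, the edges of $\Gamma_s$ are given by two rules:
\begin{itemize}
\item[(1)] $\{ap,pb\}$ is an edge of type $s$;
\item[(2)] $\{pa,pb\}$ is an edge of type $i$ whenever $\{a,b\}$ is an edge of type $i$ in $\Gamma_{s-1}$.
\end{itemize}
For example, if $d=s=2$, then $\{3,4,5,6\}$ and $\{3,4,6,7\}$ form an edge of type $1$, and both are joined to $\{1,2,3,4\}$ by edges of type $2$.

\begin{observation}\label{obs:union}
For $i\in[s]$, the map $\{x,y\}\mapsto x\cup y$ is a bijection from the edges of type $i$ in $\Gamma_s$ to the subsets of $\ZZ$ of size $d^s+d^{i-1}$.
\end{observation}

Indeed, for $i=s$ a set of this size splits uniquely as $apb$.
For $i<s$, the string $p$ must consist of its first $d^s-d^{s-1}$ elements, and induction on $s$ applies to the remaining $d^{s-1}+d^{i-1}$ elements.
In particular, each edge has only one type.

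For $I\subseteq[s]$ let $\Gamma_s^I$ be the spanning subgraph of $\Gamma_s$ formed by the edges with types in $I$.
The next two lemmas show that a graph with fewer than $d$ edges occurs in $\Gamma_s^I$ if and only if it is $(|I|+1)$-colorable.

\begin{lemma}\label{lem:embed}
Every graph $F$ with $\chi(F)\leq|I|+1$ has a copy in $\Gamma_s^I$.
\end{lemma}

\begin{proof}
We use induction on $s$. If $s=0$, then $F$ has no edges and the claim is clear.
Let $s\geq1$ and $J=I\setminus\{s\}$.
If $s\in I$, let $S$ be a color class of a proper $(|I|+1)$-coloring of $F$, and otherwise let $S=\emptyset$.
Then $\chi(F-S)\leq|J|+1$, so $\Gamma_{s-1}^J$ contains a copy of $F-S$, say with vertex set $B$.

Choose a string $p$ of $d-1$ blocks with $p<b$ for all $b\in B$, and then a set $A$ of $|S|$ blocks with $a<p$ for all $a\in A$.
By rule~(2) the vertices $pb$, $b\in B$, carry a copy of $F-S$ in $\Gamma_s^J$.
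By rule~(1) each of them is joined to each vertex $ap$, $a\in A$, by an edge of type $s$.
Placing $S$ on these $|S|$ new vertices completes a copy of $F$.
\end{proof}

\begin{lemma}\label{lem:color}
Every subgraph $F$ of $\Gamma_s^I$ with fewer than $d$ edges has $\chi(F)\leq|I|+1$.
\end{lemma}

\begin{proof}
We use induction on $s$, the case $s=0$ being clear.
Let $s\geq1$ and $J=I\setminus\{s\}$. We may assume that $F$ is connected.
Each edge $\{pa,pb\}$ of $F$ given by rule~(2) comes from an edge $\{a,b\}$ of $\Gamma_{s-1}^J$.
Fewer than $d$ pairs $\{a,b\}$ arise in this way.
So by induction we can give every block $a$ a weight $w(a)\in\{1,\ldots,|J|+1\}$ such that $w(a)\neq w(b)$ for all these pairs.
If $s\notin I$, we color each vertex of $F$ by the weight of its last block and are done.

Let $s\in I$, so that the weights lie in $\{1,\ldots,|I|\}$.
List the at most $d$ vertices of $F$ so that each one after the first has an earlier neighbor.
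The first vertex has $d$ blocks, and adjacent vertices share all but one of their blocks.
Hence each further vertex reduces the number of blocks common to all vertices so far by at most one.
Thus some block $z$ is a block of every vertex of $F$.

For $x\in V(F)$, let $c(x)$ be the total weight of the blocks of $x$ that come after $z$.
In both rules the blocks shared by the two ends of the edge are those of $p$.
So for every edge of $F$ the string $p$ contains the block $z$, and we get
\[
c(pb)-c(ap)=w(b)\qquad\text{or}\qquad c(pb)-c(pa)=w(b)-w(a),
\]
according to whether the edge is given by rule~(1) or rule~(2).
In both cases the difference is nonzero and has absolute value at most $|I|$.
Therefore $c$ modulo $|I|+1$ is a proper coloring of $F$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $k=\chi(G)$, $s=2(k-1)$ and $d=|E(H)|+1$.
For $X\subseteq\ZZ$, let $\Gamma_s(X)$ and $\Gamma_s^I(X)$ be the subgraphs of $\Gamma_s$ and $\Gamma_s^I$ induced by the $d^s$-subsets of $X$.
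Rules~(1) and~(2) refer only to the order of the integers, so for finite $X$ these graphs depend, up to isomorphism, only on $|X|$.
A copy of $G$ involves finitely many integers.
Hence by Lemma~\ref{lem:embed} there is a $t$ such that $\Gamma_s^I(X)$ contains $G$ whenever $I\subseteq[s]$, $|I|=k-1$ and $|X|=t$.
Take $N$ from Lemma~\ref{lem:ramsey} for this $t$, for $q=2$ and for $r_i=d^s+d^{i-1}$, and let $\Gamma=\Gamma_s([N])$.

\medskip
First we check that $\Gamma\not\to H$.
Color the edges of types $1,\ldots,k-1$ red and those of the other $k-1$ types blue.
By Lemma~\ref{lem:color} every monochromatic subgraph with $|E(H)|$ edges is $k$-colorable, while $\chi(H)>k$.

\medskip
Now we check that $\Gamma\to G$.
By Observation~\ref{obs:union}, a red/blue coloring of $E(\Gamma)$ amounts to a red/blue coloring of the $r_i$-subsets of $[N]$ for each $i\in[s]$.
By the choice of $N$ there is a $t$-set $X\subseteq[N]$ such that the color of an edge of $\Gamma_s(X)$ depends only on its type.
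Among the $2(k-1)$ types there is a set $I$ of $k-1$ types of the same color.
Then $\Gamma_s^I(X)$ is monochromatic, and it contains $G$ by the choice of $t$.
\qed

\begin{remark}
With $s=q(k-1)$ and the types split into $q$ groups of size $k-1$, the same proof distinguishes $G$ and $H$ for edge-colorings with any number $q\geq2$ of colors.
This recovers the multicolor version of Theorem~\ref{thm:main}, which is also due to Savery~\cite{Savery}.
\end{remark}

\section{Conclusions}\label{sec:conclusions}

We have derived directly from Ramsey's theorem that Ramsey equivalent graphs have the same chromatic number.
The price is size: Ramsey's theorem is applied to sets with more than $d^s$ elements, so the argument gives no new information on the question from~\cite{ARU} of how small a distinguishing graph can be.

By Lemma~\ref{lem:embed} the graph $\Gamma_s$ contains $K_{s+1}$.
So our construction controls the small subgraphs of the two color classes, and not those of $\Gamma$ itself.
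Is there an equally short construction of a Ramsey graph of $G$ in which all subgraphs up to a given order are $\chi(G)$-colorable?

\end{document}
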